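# Onsager regularity of part of the solution suffices: companion laws and compressible flows with vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardos, Gwiazda, Świerczewska-Gwiazda, Titi and Wiedemann proved that a weak solution of a system of conservation laws with $C^2$ flux satisfies its companion laws if it lies in the critical space $\underline B^{1/3}_{3,VMO}$. We show that, under an algebraic condition on the flux, this regularity is needed for only some of the unknowns. The others may be merely bounded. We then treat the compressible Euler equations with vacuum, where the $C^2$ hypothesis fails. For every adiabatic exponent $\gamma\ge1$, energy is conserved if the density is bounded and the velocity has critical regularity in space. No regularity of the density, no time regularity and no condition near vacuum is assumed.

## 1. Introduction

### 1.1. Known results

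Let $\mathcal X\subset\mathbb R^N$ be open, and put $\delta_hg=g(\cdot+h)-g$. We write $g\in\mathcal B$ if $g\in L^3_{loc}(\mathcal X)$ and, for each compact $K\subset\mathcal X$,
$$\operatorname*{avg}_{|h|<r}\int_K|\delta_hg|^3=o(r)\qquad(r\to0).$$
This is the local space $\underline B^{1/3}_{3,VMO}$ of [2]. Averaging the identity
$$\delta_hg=\delta_kg+(\delta_{h-k}g)(\cdot+k)\tag{1.1}$$
over $|k|<|h|$ shows that the condition is equivalent to $\int_K|\delta_hg|^3=o(|h|)$ for all $K$. When the variable is $X=(t,x)$, we write $g\in\mathcal B_x$ if the same holds for spatial increments.

Consider a system and a companion law,
$$\operatorname{div}G(U)=0,\qquad \operatorname{div}Q(U)=0.\tag{1.2}$$
Here $U$ takes values in an open convex set $\mathcal O$, and $G\in C^2(\mathcal O;\mathbb R^{m\times N})$, $Q\in C^1(\mathcal O;\mathbb R^N)$. As in [2], we assume that for some $\mathsf B\in C^1(\mathcal O;\mathbb R^m)$,
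$$DQ_j=\mathsf B\cdot DG_j,\qquad D^2G,\ D\mathsf B\in L^\infty,\qquad |Q(U)|\le C(1+|U|^3).\tag{1.3}$$
The main theorem of [2], which builds on [4, 5, 10], is the following.

**Theorem 0** ([2, Theorem 3.1]). *Every weak solution $U\in\mathcal B$ of the system satisfies the companion law.*

Remark 2.4 of [2] exempts from this hypothesis only those unknowns that enter $G$ linearly and additively and do not enter $\mathsf B$. Dębiec [6] allows $G\in C^{1,\kappa}$, with $U\in\underline B^{1/(2+\kappa)}_{2+\kappa,VMO}$.

The main example excluded in [2] is the compressible Euler system
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=0\tag{1.4}$$
with vacuum. With $P(s)=s\int_1^sp(z)z^{-2}dz$, its energy law is
$$\partial_t\big(\tfrac12\rho|u|^2+P(\rho)\big)+\operatorname{div}\big[\big(\tfrac12\rho|u|^2+P(\rho)+p(\rho)\big)u\big]=0.\tag{1.5}$$
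The best Onsager-type criteria for (1.4) that I know are these.

* Feireisl, Gwiazda, Świerczewska-Gwiazda and Wiedemann [8] assume bounded $\rho$, and $u\in B^\alpha_{3,\infty}$, $\rho,\rho u\in B^\beta_{3,\infty}$ in space-time, with $2\alpha+\beta>1$ and $\alpha+2\beta>1$. They need $p\in C^2$, which excludes vacuum for $p=\rho^\gamma$, $1<\gamma<2$.
* Akramov, Dębiec, Skipper and Wiedemann [1] allow vacuum for these $\gamma$. They assume in addition either that $\operatorname{div}u$ is a measure, or that $\alpha+\gamma\beta>1$ together with Hölder continuity or a condition near vacuum. For $\alpha=\beta$ the latter requires $\alpha>1/(1+\gamma)>1/3$.
* Nguyen, Nguyen and Tang [14, Theorem 1.5] need only critical spatial regularity of $u$. They assume that $\rho$ is uniformly little-$C^{1/3}$ in space, that $\nabla\rho\in L^\infty$ and $\partial_t\rho\in L^3$ near vacuum, and that the vacuum set is null.
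* Wang, Ye and Yu [17] allow vacuum and unbounded densities, assuming Sobolev regularity of $\sqrt\rho$.

All of these assume regularity of the density. Merely bounded densities were treated by Chen and Yu [3] for the inhomogeneous *incompressible* equations, with space-time regularity of $u$.

### 1.2. New results

Split $U=(v,w)$ and $\mathcal O=\mathcal V\times\mathcal W$, with $\mathcal W$ bounded. Let $H$ consist of some or all of the rows of $G$, and assume that $DH$ is bounded. Call a matrix $A$ *singular* if $A\xi=0$ for some $\xi\in\mathbb R^N\setminus\{0\}$. Our structural condition is:

> **(E)** There is a bounded family of quadratic forms $\mathfrak q_v$, $v\in\mathcal V$, which are $\le0$ on singular matrices and satisfy
> $$\mathfrak q_v\big(H(v,w)-H(v,w')\big)\ge|w-w'|^2\qquad(w,w'\in\mathcal W).$$

This is a quantitative way of forbidding waves in $w$ alone.

**Theorem A.** *Assume (1.3) and (E), and let $U=(v,w)$ be a weak solution of $\operatorname{div}G(U)=0$.*

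1. *If $v\in\mathcal B$, then $w\in\mathcal B$ and $\operatorname{div}Q(U)=0$.*
2. *If the equations $\operatorname{div}H(U)=0$ include a system $\partial_tv+\operatorname{div}_xF(U)=0$, then $v\in\mathcal B_x$ suffices.*

Theorem 0 is the case where $w$ is absent and (E) is void. Section 3 verifies (E) in three settings. For convex elastodynamics only the velocity needs to be regular. For compressible magnetohydrodynamics nothing is needed on the regularity of the density. For $2\times2$ systems one scalar suffices.

At vacuum both (1.3) and (E) can fail, and a different proof is needed. Let $p\in C([0,\infty))\cap C^2((0,\infty))$ with $p(0)=0$. Assume that for some $\gamma\ge1$ and every $M>0$,
$$C_M^{-1}s^{\gamma-1}\le p'(s)\le C_Ms^{\gamma-1},\qquad |p''(s)|\le C_Ms^{\gamma-2}\qquad(0<s\le M).\tag{1.6}$$
This covers $p=\rho^\gamma$ for all $\gamma\ge1$.

**Theorem B.** *Assume (1.6). Let $(\rho,u)$ be a weak solution of (1.4) in an open set $\mathcal X\subset\mathbb R^{1+d}$, $d\ge1$, with*
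$$0\le\rho\in L^\infty_{loc},\qquad u\in\mathcal B_x.$$
*Then $\rho^{(3\gamma-1)/6}\in\mathcal B_x$, and the local energy equality (1.5) holds.*

Thus the critical velocity hypothesis of the incompressible theory [4] is enough for compressible flow. The global theorem of [2] improves accordingly, with the same boundary hypothesis.

**Corollary C.** *In Theorem A or B, let $\mathcal X=(0,T)\times\Omega$ with $\Omega$ bounded. Write the companion law as $\partial_tQ_0+\operatorname{div}_xQ'=0$, and let $\mathsf d=\operatorname{dist}(\cdot,\partial\Omega)$. If $Q_0\in L^1(\mathcal X)$ and*
$$\liminf_{\varepsilon\to0}\frac1\varepsilon\int_0^T\!\!\int_{\varepsilon/4<\mathsf d<\varepsilon/2}|Q'\cdot\nabla\mathsf d|=0,$$
*then $\frac{d}{dt}\int_\Omega Q_0\,dx=0$ in $\mathcal D'(0,T)$. On a torus no flux condition is needed.*

*Proof.* As in [2], test the local law with $\psi(t)\varphi(\mathsf d/\varepsilon)$, where $\varphi$ is smooth, vanishes on $[0,\frac14]$ and equals $1$ on $[\frac12,\infty)$. Let $\varepsilon\to0$ along a sequence realising the lower limit. On a torus, test with $\psi(t)$. ∎

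**Sharpness.** The $o(r)$ in the hypotheses cannot be replaced by $O(r)$, since planar shocks satisfy the latter and dissipate energy. Nor does Hölder continuity below $1/3$ suffice in Theorem B. For every $\alpha<1/3$, Mao and Qu [13] construct nonconstant $C^\alpha$ solutions on $\mathbb T^3$ that equal a constant state outside a bounded time interval.

**Sources of the methods.** Condition (E) comes from compensated compactness [16]; compare the regularity theory in [15]. Section 2 combines it with a Campanato-type iteration. Section 4 uses Favre's density-weighted filter, as do [7, 11, 14]. Lemma 4.2 is an interaction estimate of Morawetz type; see [9] for the use of such estimates to prove Besov regularity. Testing the momentum equation with an inverse divergence of a function of the density is classical [12]. The main new step for Theorem B is the three-scale inequality of Proposition 4.3.

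## 2. Proof of Theorem A

Let $a(X,r)$ and $b(X,r)$ be the mean oscillations
$$a(X,r)^2=\inf_c\operatorname*{avg}_{B_r(X)}|w-c|^2,\qquad b(X,r)^2=\inf_c\operatorname*{avg}_{B_r(X)}|v-c|^2.$$
We have $a\le\operatorname{diam}\mathcal W$. If $B_s(Y)\subset B_r(X)$, then $a(Y,s)\le(r/s)^{N/2}a(X,r)$, and likewise for $b$. In the next two lemmas $B_r(X)\Subset\mathcal X$, and we abbreviate $a=a(X,r)$, $b=b(X,r)$.

**Lemma 2.1.** *For $0<\theta\le1/4$,*
$$\operatorname*{avg}_{Y\in B_{r/4}(X)}a(Y,\theta r)^2\le C(\theta^2a^2+b^2),\tag{2.1}$$
$$a(X,\theta r)\le C\theta a+C_\theta(a^2+b).\tag{2.2}$$

*Proof.* Rescale so that $B_r(X)=B_4$. Let $(v_0,w_0)$ be the mean of $U$ there, and put $\mathfrak q=\mathfrak q_{v_0}$. Set
$$\Gamma(w)=H(v_0,w)-H(v_0,w_0),\qquad g=H(U)-H(v_0,w_0)=\Gamma(w)+E.$$
Then $\operatorname{div}g=0$, $\|E\|_{L^2(B_4)}\lesssim b$ and $\|g\|_{L^2(B_4)}\lesssim a+b$.

Take $\zeta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$, and let $|h|\le1$. Write the Helmholtz decomposition $\zeta\delta_hg=z+\nabla\psi$ in $L^2(\mathbb R^N)$, with $\operatorname{div}z=0$ and $\int_{B_3}\psi=0$. Since $\delta_hg$ is divergence free in $B_3$, Poincaré's inequality gives
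$$\|\nabla\psi\|_2^2=\int\zeta\delta_hg:\nabla\psi=-\int g:\delta_{-h}(\psi\otimes\nabla\zeta)\lesssim|h|(a+b)\|\nabla\psi\|_2.$$
Hence $\zeta\delta_h\Gamma(w)=z+y$, where $y=\nabla\psi-\zeta\delta_hE$ satisfies $\|y\|_2\lesssim|h|a+b$.

The real and imaginary parts of $\hat z(\xi)$ annihilate $\xi$, so $\int\mathfrak q(z)\le0$ by Plancherel's theorem. By (E) and the Lipschitz bound on $\Gamma$,
$$\|\zeta\delta_hw\|_2^2\le\int\big(\mathfrak q(z+y)-\mathfrak q(z)\big)\lesssim\big(\|\zeta\delta_hw\|_2+\|y\|_2\big)\|y\|_2.$$
Therefore
$$\|\delta_hw\|_{L^2(B_2)}\lesssim|h|a+b.\tag{2.3}$$
Since $a(Y,4\theta)^2\le\operatorname{avg}_{|h|<4\theta}|\delta_hw(Y)|^2$, this proves (2.1).

For (2.2), let $A=D\Gamma(w_0)$. Condition (E) gives $\mathfrak q(Ac)\ge|c|^2$ for all vectors $c$. For a unit vector $\xi$, the matrix $Ac-((Ac)\xi)\otimes\xi$ is singular. It follows that $|c|^2\lesssim|c|\,|(Ac)\xi|$.

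So the constant-coefficient operator $\mathcal L\varphi=\operatorname{div}(A\varphi)$ has a uniformly injective symbol. Plancherel's theorem, nested cutoffs and Sobolev embedding give the usual interior estimate
$$\|\nabla\varphi\|_{L^\infty(B_1)}\lesssim\|\varphi\|_{L^2(B_2)}+\|\mathcal L\varphi\|_{H^N(B_2)}.$$
Now $\mathcal Lw=\operatorname{div}E'$ with $E'=A(w-w_0)-g$, and $\|E'\|_{L^1(B_4)}\lesssim a^2+b$ by Taylor's formula. Let $w_\lambda$ be a mollification of $w$ at scale $\lambda\le1$. The interior estimate and (2.3) give
$$\|\nabla w_\lambda\|_{L^\infty(B_1)}\le Ca+C_\lambda(a^2+b),\qquad \|w-w_\lambda\|_{L^2(B_1)}\lesssim\lambda a+b.$$
Thus $a(0,4\theta)\lesssim\theta a+C_\lambda(a^2+b)+\theta^{-N/2}(\lambda a+b)$. Take $\lambda=\theta^{1+N/2}$. ∎

The next lemma passes from squares to cubes. What matters is that the power of $\theta$ exceeds $1$.

**Lemma 2.2.** *There are a constant $C$ and arbitrarily small $\theta>0$ such that*
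$$\operatorname*{avg}_{Y\in B_{r/4}(X)}a(Y,\theta r)^3\le C\theta^2a^3+C_\theta b^3.\tag{2.4}$$

*Proof.* By (2.2), we can fix $\theta_0\le1/4$ and then $\tau>0$ such that
$$a(Y,s)\le\tau\quad\Longrightarrow\quad a(Y,\theta_0s)\le\theta_0^{2/3}a(Y,s)+C'b(Y,s).$$
We claim that for each $j\ge1$,
$$a(Y,s)\le\tau\quad\Longrightarrow\quad a(Y,\theta_0^js)\le\theta_0^{2j/3}a(Y,s)+C_jb(Y,s).\tag{2.5}$$
If $C'\theta_0^{-jN/2}b(Y,s)\le\tau/2$, the first $j$ iterates stay at most $\tau$, because $\theta_0^{2/3}<1/2$. Then (2.5) follows by iteration. Otherwise $b(Y,s)$ is bounded below in terms of $j$, and (2.5) holds because $a\le\operatorname{diam}\mathcal W$.

Put $\theta=\theta_0^j/2$. If $a\le2^{-N/2}\tau$, apply (2.5) with $s=r/2$ at each $Y\in B_{r/4}(X)$ and take cubes. If $a>2^{-N/2}\tau$, boundedness of $w$ and (2.1) bound the left side of (2.4) by
$$C(\theta^2a^2+b^2)\le C(\theta^2a^3+ab^2)\le C\theta^2a^3+C_\theta b^3.\qquad∎$$

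*Proof of Theorem A.* Fix $0\le\phi\in C_c^\infty(\mathcal X)$. For small $r$ put
$$\alpha(r)=\frac1r\int\phi\,a(\cdot,r)^3,\qquad \beta(r)=\frac1r\int\phi\,b(\cdot,r)^3.$$
These functions are bounded when $r$ stays away from $0$.

Multiply (2.4) by $\phi(X)$ and integrate. Replacing $\phi(X)$ by $\phi(Y)$ on the left costs $o(r)$, since $\phi$ is Lipschitz and $a(\cdot,r)\to0$ in $L^3_{loc}$. Fixing $\theta$ small, we obtain $K\ge1$ such that
$$\alpha(\theta r)\le\tfrac14\alpha(r)+K\beta(r)+o(1).\tag{2.6}$$
In case 1 we have $\beta(r)\to0$. Iterating (2.6) shows that $\alpha$ is bounded, and taking upper limits gives $\alpha(r)\to0$.

In case 2, let $\tilde v$ be a spatial mollification of $v$ at scale $r/4$, and rescale $B_r(X)$ to $B_4$. The equation for $v$ gives $|\nabla_{t,x}\tilde v|\le k(t)$ on $B_2$, with $\|k\|_{L^2(-2,2)}\lesssim a+b$. Let $\tilde b(Y,s)$ be the mean oscillation of $\tilde v$. For $s\le1$, Poincaré's inequality gives
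$$\sup_{Y\in B_1}\tilde b(Y,s)\lesssim s^{1/2}(a+b),\qquad \int_{B_1}\tilde b(Y,s)^2dY\lesssim s^2(a+b)^2.$$
Scaling back, we obtain for $\lambda\le1/4$
$$\operatorname*{avg}_{Y\in B_{r/4}(X)}b(Y,\lambda r)^3\lesssim\lambda^{5/2}(a^3+b^3)+\operatorname*{avg}_{B_{r/2}(X)}|v-\tilde v|^3.$$
Integrate as before. Since $v\in\mathcal B_x$,
$$\beta(\lambda r)\le C\lambda^{3/2}\big(\alpha(r)+\beta(r)\big)+o(1).$$
Fix $\lambda$ small and set $y=\max(\alpha,4K\beta)$. Together with (2.6), this gives
$$y(r)\le\tfrac12\max\{y(r/\theta),y(r/\lambda)\}+o(1).$$
Hence $y$ is bounded, and then $y(r)\to0$.

In both cases $\alpha,\beta\to0$ for every $\phi$. Let $\bar U_r(X)$ be the mean of $U$ on $B_r(X)$. Then $|\bar U_r-\bar U_{r/2}|\lesssim(a+b)(\cdot,r)$. Summing over dyadic scales gives $U-\bar U_r=o(r^{1/3})$ in $L^3_{loc}$. Also $|\delta_h\bar U_r|\lesssim(a+b)(\cdot,2r)$ for $|h|\le r$. Thus $U\in\mathcal B$.

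The companion law now follows from Theorem 0. We recall its proof, which does not require the numbers of equations and unknowns to agree. Let the subscript $r$ denote mollification, and put $\tau_r=G(U)_r-G(U_r)$. Then
$$\operatorname{div}\big[Q(U_r)+\mathsf B(U_r)\tau_r\big]=\nabla(\mathsf B(U_r)):\tau_r.$$
Locally, $\|\tau_r\|_{3/2}=o(r^{2/3})$ and $\|\nabla U_r\|_3=o(r^{-2/3})$. So the right side tends to $0$ in $L^1_{loc}$, and by (1.3) the bracket tends to $Q(U)$ in $L^1_{loc}$. ∎

## 3. Systems satisfying (E)

Suppose $\mathcal O$ is bounded and $H\in C^2(\overline{\mathcal O})$. It is enough to find, for each $v\in\overline{\mathcal V}$, a linear space containing the differences $H(v,w)-H(v,w')$ and a quadratic form $\mathfrak q$ on that space with two properties: it is $\le0$ on the singular matrices of the space, and it is $\ge c|w-w'|^2$ on the differences, with $c>0$.

Indeed, let $\Pi$ be the orthogonal projection onto that space. Given $\varepsilon>0$, compactness shows that
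$$\mathfrak q(\Pi A)-\varepsilon|A|^2-C|A-\Pi A|^2$$
is $\le0$ on all singular matrices if $C$ is large. For small $\varepsilon$ it remains coercive on the differences. It is also coercive for $v'$ near $v$, because the differences change by $O(|v-v'|\,|w-w'|)$. A finite cover of $\overline{\mathcal V}$ and a normalisation give (E).

**Elastodynamics.** Let $y_{tt}=\operatorname{div}DW(\nabla y)$, with $W\in C^3$ and $D^2W>0$. Put $v=y_t$ and $w=\nabla y$, and use the equations
$$v_t=\operatorname{div}DW(w),\qquad w_t=\nabla v,\qquad \operatorname{curl}w=0.$$
The differences do not depend on $v$, so we may take $\mathcal V=\mathbb R^d$. They are parametrised linearly by $\dot w=w-w'$ and $\dot S=DW(w)-DW(w')$.

Suppose the matrix given by a pair $(\dot w,\dot S)$ annihilates $(\tau,\xi)\ne0$. Then either $\dot w=0$, or $\dot w=c\otimes\xi$ and $\dot S\xi=0$. So $\mathfrak q=\dot w:\dot S$ works. Hence *energy is locally conserved if $\nabla y$ is bounded and $y_t\in\mathcal B_x$.*

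**Compressible magnetohydrodynamics** ([2, Section 5.5]). Let $v$ consist of the velocity $u$ and the magnetic field, let $w=\rho$, and assume $p\in C^2$ with $p'>0$. The differences of the mass and momentum rows are
$$\dot\rho\,(1,u)\otimes(1,u)+\dot p\operatorname{diag}(0,I).$$
This matrix has determinant $\dot\rho\,\dot p^{\,d}$, so $\mathfrak q=\dot\rho\,\dot p$ works. Hence *bounded solutions away from vacuum conserve energy locally if the velocity and the magnetic field lie in $\mathcal B$.*

**$2\times2$ systems in one space dimension.** Let $v$ and $w$ be scalars, with $\mathcal O$ bounded and $G\in C^2(\overline{\mathcal O})$. Assume that $\det\partial_wG\ne0$ on $\overline{\mathcal O}$, and that no two distinct states of $\overline{\mathcal O}$ with the same $v$ satisfy the Rankine–Hugoniot condition. Then
$$\det\big(G(v,w)-G(v,w')\big)/(w-w')^2$$
extends to a continuous nonvanishing function on a compact connected set. So $\mathfrak q=\pm\det$ works. Hence *$v\in\mathcal B$ implies every companion law satisfying (1.3).*

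## 4. Proof of Theorem B

This section is independent of Sections 2 and 3. Balls, gradients, increments and convolutions are now spatial. Put
$$\mu=\frac{3\gamma-1}{6},\qquad\text{so that}\qquad \mu\ge\frac13,\qquad \gamma=2\mu+\frac13.$$

### 4.1. Localisation

After a translation and dilation, we may assume that $\overline{I\times B_4}\subset\mathcal X$ for a bounded interval $I$, and that $\rho\le M$ there, with $M\ge1$. It suffices to prove the conclusions on $I\times B_1$. Constants may depend on $d$, $p$, $M$, $u$ and fixed cutoffs.

Our filter will have full support, so we first extend the solution. Let $0\le\chi\le1$ be the cube of a cutoff, supported in $B_3$ and equal to $1$ on $B_2$. Then $|\nabla\chi|\lesssim\chi^{2/3}$. Put
$$\varrho=\chi\rho+\mathbf 1_{\mathbb R^d\setminus B_4}.$$
Multiply $u$ by a cutoff supported in $B_4$ and equal to $1$ on $B_3$, and keep the name $u$. Then $\|\delta_hu\|^3_{L^3(I\times\mathbb R^d)}$ is $O(|h|)$ for all $h$, and is $o(|h|)$ as $h\to0$. On $I\times\mathbb R^d$,
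$$\partial_t\varrho+\operatorname{div}(\varrho u)=\sigma_0,\qquad \partial_t(\varrho u)+\operatorname{div}(\varrho u\otimes u)+\nabla p(\varrho)=\sigma_1+\nabla\pi,\tag{4.1}$$
where
$$\sigma_0=\rho u\cdot\nabla\chi,\qquad \sigma_1=\rho u\,(u\cdot\nabla\chi)+p(\rho)\nabla\chi,\qquad \pi=p(\varrho)-\chi p(\rho).$$
These three functions vanish on $I\times B_2$. Since $p(s)\lesssim s$ on $[0,M]$,
$$|\sigma_0|\lesssim\varrho^{2/3}|u|,\qquad |\sigma_1|\lesssim\varrho^{1/3}(1+|u|^2),\qquad |\pi|\lesssim\varrho.\tag{4.2}$$

### 4.2. The filtered equations

For $0<r\le1$, let $\eta_r(x)=c_dr^{-d}e^{-|x|/r}$ have integral $1$, and write $\langle g\rangle_r=\eta_r*g$. This kernel satisfies $|\nabla\eta_r|=\eta_r/r$. For $g\ge0$ and $r\le L$,
$$\langle g\rangle_r(x)\le e^{|x-x'|/r}\langle g\rangle_r(x'),\qquad \langle g\rangle_r\le(L/r)^d\langle g\rangle_L.\tag{4.3}$$
Inside a bracket, a quantity with the explicit argument $x$ is frozen at the point of evaluation. Define
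$$\rho_r=\langle\varrho\rangle_r,\qquad u_r=\langle\varrho u\rangle_r/\rho_r,\qquad p_r=\langle p(\varrho)\rangle_r,\qquad D_r=\partial_t+u_r\cdot\nabla,$$
$$T_r=\langle\varrho\,(u-u_r(x))^{\otimes2}\rangle_r,\qquad R_r=p_r-p(\rho_r).$$

For fixed $r$, the function $\rho_r$ is bounded below on $I\times B_2$, because of the mass placed outside $B_4$. By (4.1), the first derivatives of $\rho_r$ and $\rho_ru_r$ lie in $L^{3/2}(I;L^\infty)$. So $\rho_r,u_r\in L^\infty\cap W^{1,1}(I\times B_2)$, which justifies the chain and product rules below. Filtering (4.1) gives
$$D_r\rho_r+\rho_r\operatorname{div}u_r=s_0,\qquad \rho_rD_ru_r+\nabla p_r+\operatorname{div}T_r=s_1,\tag{4.4}$$
where $s_0=\langle\sigma_0\rangle_r$ and $s_1=\langle\sigma_1\rangle_r+\nabla\langle\pi\rangle_r-u_rs_0$.

Put
$$E_r=\langle1+|u|^3\rangle_r^{1/3},\qquad e_r=\langle\mathbf 1_{B_2^c}(1+|u|^3)\rangle_r^{1/3},\qquad V_r=\inf_{c\in\mathbb R^d}\langle\varrho|u-c|^3\rangle_r^{1/3}+r^{1/2}E_r.$$
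In $L^3(I\times B_{3/2})$, the family $E_r$ is bounded and $e_r\to0$. Taking $c=u(x)$ gives
$$\iint_{I\times B_{3/2}}V_r^3=o(r).\tag{4.5}$$
By Jensen's inequality,
$$\rho_r^{1/3}|u_r-c|\le\langle\varrho|u-c|^3\rangle_r^{1/3}\qquad(c\in\mathbb R^d).\tag{4.6}$$
Hence $\rho_r^{1/3}|u_r|\lesssim E_r$ and $\langle\varrho|u-u_r(x)|^3\rangle_r^{1/3}\le2V_r$.

All pointwise estimates from now on are on $I\times B_{3/2}$. There $\langle\mathbf 1_{B_2^c}\rangle_r\lesssim r^3$, so
$$|\nabla\langle\pi\rangle_r|\lesssim r^{-1}\rho_r^{1/3}\langle\mathbf 1_{B_2^c}\rangle_r^{2/3}\lesssim\rho_r^{1/3}e_r.$$
With (4.2) and Hölder's inequality, this gives
$$|s_0|\lesssim\rho_r^{2/3}e_r,\qquad |s_1|\lesssim\rho_r^{1/3}e_rE_r.\tag{4.7}$$

Since $\langle\varrho(u-u_r(x))\rangle_r=0$, we have
$$\rho_r\partial_ju_r=(\partial_j\eta_r)*\big[\varrho(u-u_r(x))\big],\qquad \partial_jT_r=(\partial_j\eta_r)*\big[\varrho(u-u_r(x))^{\otimes2}\big].$$
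Set $\nu_r=\rho_r^{-1/3}V_r$. Hölder's inequality yields
$$r|\nabla\rho_r|\le\rho_r,\qquad r|\nabla u_r|\lesssim\nu_r,\qquad |T_r|+r|\nabla T_r|\lesssim\rho_r\nu_r^2.\tag{4.8}$$
Insert these bounds and (4.7) in (4.4), using $e_r\le E_r\le r^{-1/2}V_r$. We obtain
$$r|D_r\rho_r|\lesssim\rho_r\nu_r,\qquad r\big|D_ru_r+\nabla p_r/\rho_r\big|\lesssim\nu_r^2.\tag{4.9}$$

### 4.3. Oscillation of the density

Put
$$f=\varrho^\mu,\qquad f_r=\rho_r^\mu,\qquad O_r=\inf_{c\ge0}\langle|f-c|^3\rangle_r^{1/3}.$$

**Lemma 4.1.** *For every $c\ge0$, $|f_r-c|\lesssim\langle|f-c|^3\rangle_r^{1/3}$. Moreover,*
$$|R_r|\lesssim\rho_r^{1/3}O_r^2,\qquad r|\nabla p_r|\lesssim\rho_r^{1/3}(f_r+O_r)O_r.\tag{4.10}$$

*Proof.* If $\mu\le1$, then $f_r$ is the $L^{1/\mu}$ norm of $f$ for a probability measure, and $1\le1/\mu\le3$. The first claim follows from the triangle inequality.

If $\mu>1$, Jensen's inequality gives $f_r\le\langle f\rangle_r$. For $c>0$ we have $(f/c)^{1/\mu}\ge1-(c-f)_+/c\ge0$. Averaging and applying Bernoulli's inequality gives $f_r\ge c-\mu\langle(c-f)_+\rangle_r$. This proves the first claim. It implies $\langle|f-f_r(x)|^3\rangle_r^{1/3}\lesssim O_r$.

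For $s\in[0,M]$ and $b\in(0,M]$, using (1.6),
$$|s^\mu-b^\mu|\simeq(s+b)^{\mu-1}|s-b|,\qquad |p(s)-p(b)|\simeq(s+b)^{\gamma-1}|s-b|.\tag{4.11}$$
Also $|p(s)-p(b)-p'(b)(s-b)|\lesssim(s+b)^{\gamma-2}|s-b|^2$. To see this, use Taylor's formula if $b/2\le s\le2b$, and otherwise bound each term by $C(s+b)^\gamma$. Since $\gamma=2\mu+\frac13$, we get
$$|p(s)-p(b)-p'(b)(s-b)|\lesssim(s+b)^{1/3}|s^\mu-b^\mu|^2,$$
$$|p(s)-p(b)|\lesssim(s+b)^{1/3}\big(b^\mu+|s^\mu-b^\mu|\big)|s^\mu-b^\mu|.$$
Take $s=\varrho$ and $b=\rho_r(x)$, average, and apply Hölder's inequality. The linear term averages to zero, and $r|\nabla p_r|\le\langle|p(\varrho)-p(b)|\rangle_r$. This gives (4.10). ∎

Fix $0\le\phi\in C_c^\infty(I\times B_1)$, and define
$$S(r)=\sup_{|h|\le r}\iint\phi\,|\delta_hf|^3.$$
Our aim is to show that $S(r)=o(r)$. Translating an integrand has a small cost:
$$\iint\phi\,|g(\cdot+h)|^3\le\iint\phi|g|^3+C|h|\,\|g\|^3_{L^3(I\times\mathbb R^d)}.\tag{4.12}$$
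Since $f-1\in L^3(I\times\mathbb R^d)$, the functions $\delta_hf$, $O_r$ and $f_r-f$ tend to $0$ in that space as $h,r\to0$. For $|h|\le kr$, split $h$ into $k$ equal steps. Then (4.12) gives $\iint\phi|\delta_hf|^3\le k^3S(r)+k^4o(r)$, uniformly in $k$. Integrate against $\eta_r(h)$ and use Lemma 4.1 with $c=f(x)$. This gives
$$\iint\phi\,\big(O_r^3+|f_r-f|^3\big)\lesssim S(r)+o(r).\tag{4.13}$$

We first obtain some positive rate of decay.

**Lemma 4.2.** *$S(r)\lesssim r^\sigma$, where $\sigma=2/(3\gamma+3)$.*

*Proof.* In this proof the subscripts $x,y$ denote values at $(t,x)$ and $(t,y)$, and $p_x=p(\rho_x)$. Put $j=\rho_x\rho_y(u_x-u_y)$. Equations (1.4) imply, on $I\times B_2\times B_2$,
$$\partial_tj+\operatorname{div}_x(j\otimes u_x)+\operatorname{div}_y(j\otimes u_y)+\nabla_x(p_x\rho_y)-\nabla_y(\rho_xp_y)=0.$$
To justify this, mollify separately in $x$ and $y$ and use the product rule in $t$. Every term is at most cubic in $u\in L^3$, so one can pass to the limit.

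Let $\kappa_r$ be a standard mollifier supported in $\overline{B_r}$ and positive in $B_r$. Put $K_r(z)=z\kappa_r(z)$. Then
$$\operatorname{div}K_r=-r\partial_r\kappa_r,\qquad \|K_r\|_1\lesssim r,\qquad \|\nabla K_r\|_1\lesssim1.$$
Set
$$\mathcal A(r)=\iiint\phi(t,x)\,\kappa_r(x-y)\,(p_x\rho_y+\rho_xp_y).$$
Test the identity with $\phi(t,x)K_r(x-y)$. Terms in which a derivative falls on $\phi$ are $O(r)$. The remaining transport terms combine to $\phi\,j\cdot\nabla K_r\,(u_x-u_y)$. Hence
$$r|\mathcal A'(r)|\lesssim r+\sup_{|h|\le r}\|\delta_hu\|_{L^2(I\times B_1)}^2\lesssim r^{2/3}.$$
Since $\mathcal A(0+)=2\iint\phi\,\rho\,p(\rho)$,
$$\iiint\phi\,\kappa_r(x-y)(p_x-p_y)(\rho_x-\rho_y)=\mathcal A(0+)-\mathcal A(r)+O(r)\lesssim r^{2/3}.$$
By (4.11), $(p_x-p_y)(\rho_x-\rho_y)\gtrsim|\rho_x-\rho_y|^{\gamma+1}$. Since $\mu\ge1/3$, we also have $|f_x-f_y|^3\lesssim|\rho_x-\rho_y|$. Hölder's inequality gives
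$$\operatorname*{avg}_{|h|<r/2}\iint\phi|\delta_hf|^3\lesssim r^\sigma.$$
Conclude by (1.1) and (4.12). ∎

### 4.4. The three-scale inequality

**Proposition 4.3.** *There is $C_0$ such that, for every fixed $\Lambda\ge2$,*
$$S(\ell)\le C_0S(\ell/\Lambda)+C_0\Lambda^{-3/2}S(\Lambda\ell)+o(\ell)\qquad(\ell\to0).$$

The idea is that a pressure difference between the ends of a short segment changes the momentum of the fluid on it. We measure this momentum relative to the flow at a larger scale, so that it is controlled by increments of $u$.

*Proof.* Put $r=\ell/\Lambda$ and $L=\Lambda\ell$, with $L\le1/4$. Fix $|h|\le\ell$, and write $g^{(s)}(t,x)=g(t,x+sh)$ for $0\le s\le1$. We work at points of $I\times B_1$. Constants are independent of $\Lambda$ unless they carry the subscript $\Lambda$. The $o(\ell)$ terms may depend on $\Lambda$ but are uniform in $h$ and $s$.

Define
$$z=u_r-u_L,\qquad Z=\int_0^1(\rho_rz)^{(s)}\cdot h\,ds,$$
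$$\Sigma=\rho_r+\rho_r^{(1)},\qquad \omega=\frac{\delta_h\rho_r}{\Sigma},\qquad F=\Sigma^{\mu-1/3}\,\omega|\omega|,\qquad \Delta_s=|\delta_{sh}f_r|,\qquad \Delta=\Delta_1.$$
Then $|\omega|\le1$, and $\Delta\simeq\Sigma^\mu|\omega|$ by (4.11).

*Step 1: evolution of $ZF$.* Put $D=D_r$ and $\nu=\rho_r^{-1/3}V_L$. By (4.3), and by (4.6) with $c=u_L(x)$,
$$\nu_r+\nu_L+|z|\lesssim_\Lambda\nu,\qquad \rho_r^{(s)}\simeq_\Lambda\rho_r,\qquad \nu^{(s)}\simeq_\Lambda\nu.$$
We have $Du_L=D_Lu_L+z\cdot\nabla u_L$. So (4.8) and (4.9), at the scales $r$ and $L$, give
$$D(\rho_rz)=-\nabla p_r+\frac{\rho_r}{\rho_L}\nabla p_L+O_\Lambda(\rho_r\nu^2/\ell),\qquad |\nabla(\rho_rz)|\lesssim_\Lambda\rho_r\nu/\ell.$$
For any $g$,
$$D(g^{(s)})=(Dg)^{(s)}+(u_r-u_r^{(s)})\cdot(\nabla g)^{(s)},$$
and $|u_r-u_r^{(s)}|\lesssim_\Lambda\nu$ by (4.8). Therefore $|Z|\lesssim_\Lambda\ell\rho_r\nu$, and
$$DZ=-\delta_hp_r+A+O_\Lambda(\rho_r\nu^2),\qquad A:=\int_0^1\Big(\frac{\rho_r}{\rho_L}\nabla p_L\Big)^{(s)}\cdot h\,ds.$$

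In the same way, $|D\rho_r|+|D(\rho_r^{(1)})|\lesssim_\Lambda\rho_r\nu/\ell$. As a function of $(\rho_r,\rho_r^{(1)})$, the weight $F$ is $C^1$, with partial derivatives $O(\Sigma^{\mu-4/3}|\omega|)$. Hence
$$|F|\lesssim\rho_r^{-1/3}\Delta,\qquad |DF|+|F\operatorname{div}u_r|\lesssim_\Lambda\rho_r^{-1/3}\Delta\,\nu/\ell.$$
Since $\rho_r^{2/3}\nu^2=V_L^2$, these estimates combine to give
$$\partial_t(ZF)+\operatorname{div}(u_rZF)=-F\,\delta_hp_r+FA+O_\Lambda(\Delta V_L^2).\tag{4.14}$$
Also $|ZF|(1+|u_r|)\lesssim_\Lambda\ell\,V_LE_r$. By (4.5), the left side of (4.14) tested with $\phi$ is therefore $o(\ell)$.

*Step 2: the pressure term.* Write $p_r=p(\rho_r)+R_r$. Since $p$ is increasing, (4.11) gives
$$F\,\delta_h\big(p(\rho_r)\big)\simeq\Sigma^{3\mu}|\omega|^3\simeq\Delta^3.$$
By (4.10),
$$F\,\delta_hp_r\ge c\Delta^3-C\Delta\big(O_r^2+(O_r^{(1)})^2\big).\tag{4.15}$$

*Step 3: the large-scale term.* Put $k=\rho_r/\rho_L$ and $Y=k^{1/3}O_L+|f_r-f_L|$. Because $\mu\ge1/3$,
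$$k^{1/3}f_L=\rho_r^{1/3}\rho_L^{\mu-1/3}\le\max(f_r,f_L)\le f_r+|f_r-f_L|.$$
So (4.10) at scale $L$ gives
$$|h|\,k\,|\nabla p_L|\lesssim\Lambda^{-1}\rho_r^{1/3}(f_r+Y)Y.$$
Let $m=\max(\Sigma,\rho_r^{(s)})$. Then $m^\mu\le\Sigma^\mu+\Delta_s$, so $m^\mu|\omega|\lesssim\Delta+\Delta_s$. Consequently
$$|F|(\rho_r^{(s)})^{1/3}\le m^\mu\omega^2\lesssim\Delta+\Delta_s,\qquad |F|(\rho_r^{(s)})^{1/3}f_r^{(s)}\le m^{2\mu}\omega^2\lesssim(\Delta+\Delta_s)^2.$$
It follows that
$$|FA|\lesssim\Lambda^{-1}\int_0^1\Big[(\Delta+\Delta_s)^2Y^{(s)}+(\Delta+\Delta_s)(Y^{(s)})^2\Big]ds.\tag{4.16}$$

We claim that
$$\iint\phi\,(Y^{(s)})^3\lesssim S(L)+o(\ell).\tag{4.17}$$
For the part $|f_r-f_L|$, this follows from (4.12) and (4.13). For the other part, the ratio $k$ can be large, but it is bounded on average. Indeed, by (4.3) and $r\le L/4$,
$$\operatorname*{avg}_{B_L(x')}\rho_r\lesssim\langle\rho_r\rangle_L(x')=\langle\rho_L\rangle_r(x')\le\rho_L(x')\int\eta_r(y)e^{|y|/L}dy\lesssim\rho_L(x').$$
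Again by (4.3),
$$(O_L^3/\rho_L)(x)\le e^2\operatorname*{avg}_{x'\in B_L(x)}(O_L^3/\rho_L)(x').$$
Multiply by $\phi(t,x-sh)\rho_r(t,x)$, integrate, and use Fubini's theorem. This gives
$$\iint\phi\,(kO_L^3)^{(s)}\lesssim\iint(\phi+CL)\,O_L^3\lesssim S(L)+o(\ell),$$
and proves (4.17).

*Step 4: absorption.* Let $J=\sup_{|h|\le\ell}\iint\phi|\delta_hf_r|^3$. This is finite, and $\iint\phi\,\Delta_s^3\le J$ for all $s$. Test (4.14) with $\phi$ and insert (4.15) and (4.16). Apply Hölder's inequality together with (4.5), (4.12), (4.13) and (4.17). Taking the supremum over $h$ gives
$$J\lesssim J^{1/3}S_-^{2/3}+\Lambda^{-1}\big(J^{2/3}S_+^{1/3}+J^{1/3}S_+^{2/3}\big)+o(\ell),$$
where $S_-=S(r)+o(\ell)$ and $S_+=S(L)+o(\ell)$. By Young's inequality,
$$J\lesssim S(r)+\Lambda^{-3/2}S(L)+o(\ell).$$
Finally, $S(\ell)\lesssim J+S(r)+o(\ell)$ by (4.12) and (4.13). ∎

### 4.5. Regularity of the density

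Fix $\Lambda\ge2$ with $C_0\Lambda^{-\sigma/2}\le1/4$, and put $y_j=\Lambda^jS(\Lambda^{-j})$. Proposition 4.3 gives
$$y_j\le C_0\Lambda^{-1}y_{j+1}+C_0\Lambda^{-1/2}y_{j-1}+\varepsilon_j\qquad(j\ge1),\tag{4.18}$$
where $0\le\varepsilon_j\to0$. Both coefficients are at most $1/4$.

Let $q=\Lambda^{1-\sigma/2}$ and $\delta>0$. Since $C_0\Lambda^{-1}q+C_0\Lambda^{-1/2}q^{-1}\le1$, the sequence $y_j-\delta q^j$ also satisfies (4.18). By Lemma 4.2, $y_j\lesssim\Lambda^{(1-\sigma)j}$, so this sequence tends to $-\infty$. It therefore attains its maximum. By (4.18), that maximum is at most $\max(y_0,2\sup_j\varepsilon_j)$.

Letting $\delta\to0$ shows that $(y_j)$ is bounded. Then (4.18) gives $\limsup y_j\le\frac12\limsup y_j$, so $y_j\to0$. Since $S$ is nondecreasing, $S(r)=o(r)$.

The cutoff $\phi$ was arbitrary. Hence $\rho^\mu\in\mathcal B_x$, and by (4.13),
$$r^{-1}O_r^3\to0\quad\text{in }L^1_{loc}(I\times B_1).\tag{4.19}$$

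### 4.6. The energy equality

Let $\mathcal E_r=\frac12\rho_r|u_r|^2+P(\rho_r)$. From (4.4) and $sP'(s)-P(s)=p(s)$,
$$\partial_t\mathcal E_r+\operatorname{div}\big[(\mathcal E_r+p_r)u_r+T_ru_r\big]=T_r:\nabla u_r+R_r\operatorname{div}u_r+u_r\cdot s_1+\big(\tfrac12|u_r|^2+P'(\rho_r)\big)s_0.$$
On $(0,M]$ we have $|P'(s)|+|P(s)|/s\lesssim1+|\log s|$. By (4.7), (4.8) and (4.10), the right side is bounded by
$$C\big(r^{-1}V_r^3+r^{-1}O_r^2V_r+e_rE_r^2\big).$$
This tends to $0$ in $L^1_{loc}(I\times B_1)$, by (4.5), (4.19) and $e_r\to0$ in $L^3$.

It remains to pass to the limit on the left. On $I\times B_1$, the functions $\rho_r$, $P(\rho_r)$ and $p_r$ converge boundedly in measure to $\rho$, $P(\rho)$ and $p(\rho)$. By (4.6) with $c=u(x)$,
$$\rho_r^{1/3}(u_r-u)\to0\quad\text{in }L^3.$$
Hence $\rho_r^{1/3}u_r\to\rho^{1/3}u$ in $L^3$, so the kinetic energy and its flux converge in $L^1$. Since $|P(\rho_r)|+p_r\lesssim\rho_r^{1/3}$, we also have
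$$(P(\rho_r)+p_r)u_r\to(P(\rho)+p(\rho))u\quad\text{in }L^1.$$
Finally, $|T_ru_r|\lesssim V_r^2E_r\to0$ in $L^1$. This proves (1.5) and completes the proof of Theorem B. ∎

## References

1. I. Akramov, T. Dębiec, J. Skipper, E. Wiedemann, *Energy conservation for the compressible Euler and Navier–Stokes equations with vacuum*, Anal. PDE 13 (2020), 789–811.
2. C. Bardos, P. Gwiazda, A. Świerczewska-Gwiazda, E. S. Titi, E. Wiedemann, *Onsager's conjecture in bounded domains for the conservation of entropy and other companion laws*, arXiv:1902.07120.
3. R. M. Chen, C. Yu, *Onsager's energy conservation for inhomogeneous Euler equations*, arXiv:1706.08506.
4. A. Cheskidov, P. Constantin, S. Friedlander, R. Shvydkoy, *Energy conservation and Onsager's conjecture for the Euler equations*, Nonlinearity 21 (2008).
5. P. Constantin, W. E, E. S. Titi, *Onsager's conjecture on the energy conservation for solutions of Euler's equation*, Comm. Math. Phys. 165 (1994).
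6. T. Dębiec, *On entropy conservation for general systems of conservation laws*, arXiv:1910.05793.
7. T. D. Drivas, G. L. Eyink, *An Onsager singularity theorem for turbulent solutions of compressible Euler equations*, Comm. Math. Phys. 359 (2018).
8. E. Feireisl, P. Gwiazda, A. Świerczewska-Gwiazda, E. Wiedemann, *Regularity and energy conservation for the compressible Euler equations*, Arch. Ration. Mech. Anal. 223 (2017).
9. F. Golse, B. Perthame, *Optimal regularizing effect for scalar conservation laws*, arXiv:1112.2309.
10. P. Gwiazda, M. Michálek, A. Świerczewska-Gwiazda, *A note on weak solutions of conservation laws and energy/entropy conservation*, arXiv:1706.10154.
11. T. M. Leslie, R. Shvydkoy, *The energy balance relation for weak solutions of the density-dependent Navier–Stokes equations*, J. Differential Equations 261 (2016).
12. P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models*, Oxford University Press, 1998.
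13. S. Mao, P. Qu, *An Onsager-type theorem for the compressible Euler equations*, arXiv:2610.41499.
14. Q.-H. Nguyen, P.-T. Nguyen, B. Q. Tang, *Energy conservation for inhomogeneous incompressible and compressible Euler equations*, arXiv:1808.10297.
15. V. Šverák, *On Tartar's conjecture*, Ann. Inst. H. Poincaré Anal. Non Linéaire 10 (1993).
16. L. Tartar, *Compensated compactness and applications to partial differential equations*, in Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV, Pitman, 1979.
17. Y. Wang, Y. Ye, H. Yu, *The role of density in the energy conservation for the isentropic compressible Euler equations*, arXiv:2110.07267.
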